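\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{re}
\allowdisplaybreaks

\begin{document}
\title[Transforms and jump inequalities for tensor splines]
{Martingale Transforms and Jump Inequalities for Tensor Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Burkholder's weak type $(1,1)$ inequality for martingale transforms
and L\'epingle's jump and variation inequalities to orthoprojectors onto tensor
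product splines. The results hold for every interval filtration, spline order
and dimension, and for functions with values in any UMD space. For such spaces
they strengthen Passenbrunner's maximal inequality and convergence theorem.
They also remove all regularity assumptions from the known weak type estimates
for orthonormal spline systems. Conversely, almost everywhere convergence of
spline transforms characterizes the UMD property.
\end{abstract}

\maketitle

\section{Introduction}
The convergence theorem for tensor splines \cite{PasTensor} states that
$L^1$-bounded martingale spline sequences converge almost everywhere. Here we
estimate how much these sequences oscillate, and we show that both the
convergence and the estimates survive arbitrary changes of sign of the
differences. We first recall what is true for martingales; see \cite{HNVW} for
background.

Let $X$ be a Banach space, let $(g_n)_{n\geq1}$ be a sequence of $X$-valued
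functions and put $g_0=0$. A \emph{transform} of $(g_n)$ is a sequence
$u=(u_n)_{n\geq0}$ of the form
\[
	u_n=\sum_{m=1}^n\varepsilon_m(g_m-g_{m-1}),\qquad \varepsilon_m\in[-1,1].
\]
Its oscillation is measured pointwise by the \emph{$r$-variation}
\[
	V_r(u)=\sup_{n_0<\cdots<n_L}
	\Big(\sum_{i=1}^L\|u_{n_i}-u_{n_{i-1}}\|^r\Big)^{1/r}
\]
and by the \emph{number of $\lambda$-jumps} $\mathcal N_\lambda(u)$. The latter
is the supremum of all $L$ for which there are indices
$m_1<n_1\leq\cdots\leq m_L<n_L$ with $\|u_{n_i}-u_{m_i}\|>\lambda$ for each $i$.
We have $\sup_n\|u_n\|\leq V_r(u)$, and $u$ converges wherever $V_r(u)$ is
finite.

If $(g_n)$ is a scalar martingale, then $\sup_n|u_n|$ satisfies a weak type
$(1,1)$ estimate, by a theorem of D.~L.~Burkholder \cite{Bur66}. The Banach
spaces in which this remains true are the \emph{UMD spaces}. They are also the
spaces in which all transforms of $L^1$-bounded martingales converge almost
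surely \cite{Bur81}. For scalar martingales, the same estimate holds for $V_r$
with $r>2$ and for $\lambda\mathcal N_\lambda^{1/2}$. This goes back to
D.~L\'epingle \cite{Lep}, G.~Pisier and Q.~Xu \cite{PX} and J.~Bourgain
\cite{Bou}; see also \cite{MSZ}.

We turn to splines, using the terminology of \cite{PasTensor}. Let $I$ be a
bounded interval. An \emph{interval filtration} on $I^d$ is an increasing
sequence $\mathscr F_n=\mathscr F_n^1\otimes\cdots\otimes\mathscr F_n^d$ in which
each $\mathscr F_n^\ell$ is generated by a finite partition of $I$ into intervals
of positive length. Fix positive integers $k=(k_1,\ldots,k_d)$. The space
$S^{k_\ell}(\mathscr F_n^\ell)$ consists of the $C^{k_\ell-2}$-functions that are
polynomials of degree less than $k_\ell$ on each atom of $\mathscr F_n^\ell$.
Let $S_n$ be the tensor product of these $d$ spaces, and let $P_n$ be the
orthoprojector onto $S_n$ with respect to Lebesgue measure $|\cdot|$, extended to
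$L^1_X$. A \emph{martingale spline sequence} is a sequence $(g_n)_{n\geq1}$ in
$L^1_X$ with $P_ng_{n+1}=g_n$. The following is known.
\begin{enumerate}[(i)]
\item The operators $P_n$ are bounded on $L^1$ and $L^\infty$ by a constant
	depending only on $k$ (A.~Shadrin \cite{Sha}).
\item The maximal function $\sup_n\|g_n\|$ is of weak type $(1,1)$, and
	$L^1_X$-bounded martingale spline sequences converge almost everywhere if
	$X$ has the Radon-Nikod\'ym property. This is the main result of
	M.~Passenbrunner \cite{PasTensor}. For $d=1$ see \cite{PS,MP}, and for a
	recent abstract framework see \cite{PasRNP}.
\item For $d=1$ and scalar functions, transforms are bounded on $L^p$,
	$1<p<\infty$ (G.~G.~Gevorkyan and A.~Kamont \cite{GK} for $k=2$,
	Passenbrunner \cite{Pas14} for all $k$). Kamont and P.~F.~X.~M\"uller
	\cite{KM} obtained the UMD-valued version for $k=2$ and quasi-dyadic,
	weakly regular knots.
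\item For scalar functions, $\sup_n|u_n|$ is of weak type $(1,1)$ under
	regularity conditions on the filtration. This was shown by Kamont and
	K.~Keryan for $d=1$ (see the account in \cite[Section~1]{PasMulti}) and by
	Passenbrunner \cite{PasMulti} for all $d$, with a weaker condition when
	$d=1$.
\end{enumerate}
For piecewise polynomials without smoothness conditions, whose differences are
locally supported, arbitrary binary filtrations were treated by J.~Gulgowski,
Kamont and Passenbrunner \cite{GKP}.

Our main result needs no condition on the filtration. Recall that every UMD
space has some finite cotype, and that $\mathbb R$ has cotype $2$.

\begin{thm}\label{thm:main}
Let $(\mathscr F_n)$ be any interval filtration on $I^d$, let $X$ be a UMD space
of cotype $\varrho\in[2,\infty)$, and let $\varrho<r<\infty$ and $\lambda>0$. Let
$u$ be a transform of an $X$-valued martingale spline sequence $(g_n)$, and let
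$W$ be one of the functions
\[
	\sup_n\|u_n\|,\qquad V_r(u),\qquad \lambda\,\mathcal N_\lambda(u)^{1/\varrho}.
\]
Then, for $t>0$ and $1<p<\infty$,
\begin{equation}\label{eq:main}
	|\{W>t\}|\leq\frac Ct\sup_n\|g_n\|_{L^1_X},\qquad
	\|W\|_{L^p}\leq C_p\sup_n\|g_n\|_{L^p_X}.
\end{equation}
The constant $C$ depends only on $k,d,X,\varrho,r$, and $C_p$ in addition on $p$.
In particular, $u$ converges almost everywhere if $(g_n)$ is bounded in $L^1_X$.
\end{thm}

To our knowledge, the weak type estimates are new in this generality even for
scalar Franklin series ($d=1$, $k=2$). In the scalar case the range $r>2$ is
optimal, since $r=2$ already fails for the simple random walk \cite{Qian}.
Corollary~\ref{cor:system} below shows that the main theorem of \cite{PasMulti}
holds without its geometric hypotheses. The assumption on $X$ cannot be weakened:

\begin{thm}\label{thm:char}
Fix $k$ and an interval filtration that generates the Borel $\sigma$-algebra of
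$I^d$. For a Banach space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is a UMD space,
\item there is a constant $C$ such that the weak type estimate in
	\eqref{eq:main} holds with $W=\sup_n\|u_n\|$ for all transforms of
	$X$-valued martingale spline sequences,
\item all transforms of $L^1_X$-bounded martingale spline sequences converge
	almost everywhere.
\end{enumerate}
\end{thm}

Thus UMD plays the same role for transforms as the Radon-Nikod\'ym property does
in (ii). Our proof uses UMD even if all $\varepsilon_m$ equal $1$. We do not
decide whether, in that special case, martingale cotype $\varrho$ suffices for
the jump inequality, as it does for martingales.

The difficulty with irregular filtrations is that a spline difference which is
generated on a very small atom can carry a fixed portion of its mass on a very
large atom nearby. The known pointwise estimates for these tails cannot be
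summed over $n$. Lemma~\ref{lem:tail} supplies the missing decay: near a cluster
of knots, either the orthonormal spline is small, or little of its mass passes
through the cluster. For $d\geq2$ there are also tails in the directions that are
not being refined. We treat them with a separate stopping time for each relative
position of two atoms. Sorting by relative position is an idea taken from the
proof of the maximal inequality in \cite{PasTensor}.

Section~\ref{sec:prelim} contains notation and two counting lemmas. In
Section~\ref{sec:Lp} we prove the $L^p_X$-bounds for transforms, and in
Section~\ref{sec:gundy} we construct the decomposition that leads from $L^p$ to
weak $L^1$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:jumps} and
Theorem~\ref{thm:char} in Section~\ref{sec:char}.

\section{Preliminaries}\label{sec:prelim}
We take $I=(0,1]$, all atoms half-open in the same way, and all Banach spaces
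real. Constants implied by $\lesssim$ and $\simeq$ may depend on $k,d,X$, on the
exponents and on the decay parameter $q$ below, but never on the filtration. We
write $\langle f\rangle_A$ for the mean of $f$ over $A$ and $\conv(E)$ for the
smallest axis-parallel rectangle containing $E$. The one-dimensional
Hardy-Littlewood maximal function of $\|f\|$ is $Mf$, and $M_1$ is this operator
acting in the first variable.

\subsection{Atoms and blocks}
The \emph{knots} of $\mathscr F_n^\ell$ are the endpoints of its atoms. Call
$(\mathscr F_n)_{n\geq0}$ \emph{standard} if $\mathscr F_0$ is trivial, each step
adds one knot in one direction, and the knots become dense in every direction.
Any finite part of an interval filtration occurs among the terms of a standard
one. Until the proof of Theorem~\ref{thm:main}, all filtrations are standard.

Let $A_n(x)$ be the atom of $\mathscr F_n$ containing $x$. For an atom $A$ of
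$\mathscr F_n$ and $s\in\mathbb Z^d$, let $A+s$ be the atom of $\mathscr F_n$
reached from $A$ by $s_\ell$ steps in direction $\ell$ for each $\ell$, and put
$d_n(A,A+s)=|s|:=\sum_\ell|s_\ell|$. Terms involving an atom that does not exist
are omitted. We say that $v\in\mathbb Z^d$ lies \emph{between $0$ and $s$} if
this holds in each coordinate, equality being allowed. Let $H_n^s(x)$ be the
union of the atoms $A_n(x)+v$ with $v$ between $0$ and $s$. Since knots are never
removed,
\begin{equation}\label{eq:nested}
	H_{n+1}^s(x)\subset H_n^s(x).
\end{equation}
By \cite[Theorem~1.2]{PS} and tensorization, there is $q=q(k)\in(0,1)$ such that
the kernel of $P_n$ satisfies
\begin{equation}\label{eq:kernel}
	|P_n(x,y)|\lesssim\frac{q^{d_n(A_n(x),A_n(y))}}{|\conv(A_n(x)\cup A_n(y))|}.
\end{equation}
For $d=1$ this gives
\begin{equation}\label{eq:PM}
	\|P_nf(y)\|\lesssim Mf(x),\qquad x\in A_n(y).
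\end{equation}

A \emph{$\sigma$-block} of level $n$ is a rectangle whose $\ell$th side consists
of at most $\sigma$ atoms of $\mathscr F_n^\ell$, for every $\ell$.

\begin{lem}\label{lem:blocks}
Let $\mu$ be a finite measure on $I^d$, let $t>0$, and let $E$ be the union of a
finite family of $\sigma$-blocks $R$ of arbitrary levels.
\begin{enumerate}[(a)]
\item If $\mu(R)>t|R|$ for all $R$, then $|E|\leq\sigma^{2d}\mu(E)/t$.
\item If $\mu(R)\leq t|R|$ for all $R$, then $\mu(E)\leq\sigma^{2d}t|E|$.
\end{enumerate}
\end{lem}
\begin{proof}
Keep only the blocks that are maximal under inclusion, and fix a level for each
of them. For a block of level $n$ containing $x$, record in each direction how
many of its atoms lie to the left and to the right of $A_n(x)$. There are at most
$\sigma^{2d}$ records, and by \eqref{eq:nested} two blocks with the same record
are nested. So $x$ lies in at most $\sigma^{2d}$ maximal blocks. Summing over
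the maximal blocks gives both assertions.
\end{proof}

\subsection{Orthonormal spline functions}
Let $d=1$. For $n\geq1$, let $z_n$ be the knot added in step $n$, and let
$\varphi_n\in S_n$ be orthogonal to $S_{n-1}$ with $\|\varphi_n\|_2=1$. In
\cite[Sections 3 and 4]{Pas14}, which builds on \cite{GK}, an atom $J_n$ of
$\mathscr F_n$ with the following properties is constructed. Here
$\delta_n(x)=d_n(A_n(x),J_n)$, and we may use the same $q$ as in
\eqref{eq:kernel}.
\begin{enumerate}
\item[(J1)] We have
	\[
		|\varphi_n(x)|\lesssim
		\frac{q^{\delta_n(x)}|J_n|^{1/2}}{|\conv(J_n\cup A_n(x))|}.
	\]
	The coefficient of a B-spline $N_{n,i}$ in the expansion of $\varphi_n$
	has modulus $\lesssim|J_n|^{1/2}/|\conv(J_n\cup\supp N_{n,i})|$.
\item[(J2)] $\dist(z_n,J_n)\leq k|J_n|$.
\item[(J3)] For every interval $V$, the number of indices $n$ with $J_n\subset V$
	and $|J_n|\geq|V|/2$ is bounded in terms of $k$.
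\end{enumerate}
B-splines are normalized to form a partition of unity. We shall also use their
derivative formula and their local stability: a B-spline coefficient of
$v\in S_n$ is bounded by a constant times the supremum of $|v|$ on the support of
that B-spline \cite[Chapter~5]{DL}.

Let $\tilde J_n$ be the middle half of $J_n$, and put
$\chi_n=|\tilde J_n|^{-1/2}\one_{\tilde J_n}$. For a point $z$ and an integer
$s\geq0$, let $\mathcal J(z,s)$ be the set of all $n$ such that $z$ is not an
interior point of $J_n$ and at most $s$ knots of $\mathscr F_n$ lie strictly
between $z$ and $\overline{J_n}$. The next lemma is a variant of the counting
arguments in \cite{GK,Pas14}.

\begin{lem}\label{lem:sparse}
We have $\sum_{n\in\mathcal J(z,s)}\one_{\tilde J_n}\lesssim s+1$. Moreover, for
every interval $V$ and every $y\in I$,
\begin{equation}\label{eq:packing}
	\sum_{n:J_n\subset V}q^{\delta_n(y)/8}|J_n|\lesssim|V|.
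\end{equation}
\end{lem}
\begin{proof}
Let $x>z$, say, and consider the $n\in\mathcal J(z,s)$ with $x\in\tilde J_n$. The
point $a=\inf J_n$ lies in $[z,x)$, and $x-a\leq|J_n|\leq4(x-a)$. By (J3), each
value of $a$ occurs a bounded number of times. The values that have occurred up
to step $n$ are knots of $\mathscr F_n$ in $[z,\inf J_n]$, so there are at most
$s+2$ of them. This proves the first assertion.

If $\delta_n(y)=s\geq1$, then $n\in\mathcal J(y,s)$, so these indices contribute
$\lesssim(s+1)q^{s/8}|V|$ to \eqref{eq:packing}. The intervals $J_n$ with
$\delta_n(y)=0$ are nested, and by (J3) their lengths halve after a bounded
number of terms.
\end{proof}

\subsection{Random sums}
From now until the end of Section~\ref{sec:jumps}, $X$ is a UMD space and
$1<p<\infty$. Then $X^*$ and $L^p_X$ are UMD as well, and all these spaces have
type greater than $1$, have finite cotype and are $K$-convex \cite{HNVW}. The
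letter $\omega$, with any index, denotes independent random signs. In
$\|\sum_j\omega_jF_j\|_p$ the norm is also taken over the probability space. We
use three rules.
\begin{enumerate}
\item[(R1)] The norm does not increase if each $F_j$ is multiplied by a real
	function bounded by $1$.
\item[(R2)] Suppose that the indices are divided into classes, and that at each
	point at most one $F_j$ from each class is non-zero. Then the norm does not
	change if we use a single random sign for each class.
\item[(R3)] For arbitrary axis-parallel rectangles $R_j$,
	\[
		\Big\|\sum_j\omega_j\one_{R_j}\langle F_j\rangle_{R_j}\Big\|_p
		\lesssim\Big\|\sum_j\omega_jF_j\Big\|_p.
	\]
\end{enumerate}
Rule (R1) is Kahane's contraction principle, and (R2) is a pointwise equality of
distributions. For (R3), recall that there are three dyadic systems on
$\mathbb R$ such that each interval $R$ lies in an interval $Q$ of one of them
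with $|Q|\leq6|R|$. For intervals, (R3) therefore follows from (R1) and the
Stein-Bourgain inequality for conditional expectations
\cite[Theorem~4.2.23]{HNVW}. For rectangles, apply this in each variable.

\section{Unconditionality of spline differences in $L^p_X$}\label{sec:Lp}
We start with two lemmas on intervals in $\mathbb R$ that do not involve splines.
Gaining a power from type or cotype, as in the first one, is a known device;
compare \cite{Fig,HV}.

\begin{lem}\label{lem:small}
There is $\theta=\theta(X,p)>0$ with the following property. If $m\geq0$ is an
integer and $U_j'\subset U_j$ are finitely many intervals with
$|U_j'|\leq2^{-m}|U_j|$, then for $y_j\in X$ and $F_j\in L^p_X$,
\begin{align}
	\Big\|\sum_j\omega_jy_j\one_{U_j'}\Big\|_p
	&\lesssim2^{-\theta m}\Big\|\sum_j\omega_jy_j\one_{U_j}\Big\|_p,
	\label{eq:small1}\\
	\Big\|\sum_j\omega_j\frac{\one_{U_j}}{|U_j|}\int_{U_j'}F_j\Big\|_p
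	&\lesssim2^{-\theta m}\Big\|\sum_j\omega_jF_j\Big\|_p.\label{eq:small2}
\end{align}
\end{lem}
\begin{proof}
Let $m\geq1$, and choose dyadic intervals $Q_j\supset U_j$ as above. After
splitting the sum into $3m$ parts, we may assume that the $Q_j$ belong to one
system and that their generations are congruent modulo $m$. Each $U_j'$ is
covered by two dyadic subintervals of $Q_j$ of length $2^{-m}|Q_j|$, so it is
enough to treat one such interval $Q_j^0$ for each $j$.

Let $Q_j^c$, $0\leq c<2^m$, be the cyclic translates of $Q_j^0$ within $Q_j$, and
put $Z_c=\sum_j\omega_jy_j\one_{Q_j^c}$. Grouping the terms by the generation of
$Q_j$ writes $Z_c$ as a sum of martingale differences. Their conditional
distributions, given the earlier signs and the dyadic intervals of that
generation, do not depend on $c$. In a UMD space, sums of such tangent sequences
have comparable $L^p$-norms (\cite{McC}, \cite[Section~4.4]{HNVW}). Hence
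$\|Z_0\|_p\lesssim\|Z_c\|_p$. If $L^p_X$ has cotype $\kappa<\infty$, then (R1)
and (R3) give
\[
	2^{m/\kappa}\|Z_0\|_p\lesssim\max_{\pm}\Big\|\sum_c\pm Z_c\Big\|_p
	\leq\Big\|\sum_j\omega_jy_j\one_{Q_j}\Big\|_p
	\lesssim\Big\|\sum_j\omega_jy_j\one_{U_j}\Big\|_p.
\]
This proves \eqref{eq:small1} for any $\theta<1/\kappa$. By $K$-convexity,
\eqref{eq:small2} is dual to the corresponding bound for
$\sum_j\omega_j\one_{U_j'}\langle G_j\rangle_{U_j}$ in $L^{p'}_{X^*}$, which
follows from \eqref{eq:small1} and (R3).
\end{proof}

\begin{lem}\label{lem:hardy}
Let $F_t\in L^p_X$ be finitely many functions with associated points
$\zeta_t\in\mathbb R$. For each $n$ in a finite set, let an index $t(n)$,
intervals $L_n\subset H_n$ with $\zeta_{t(n)}\in\overline{H_n}$, and a measurable
set $G_n\subset H_n$ be given. Assume that
$\sum_{n:t(n)=t}\one_{G_n}\leq\Lambda$ for all $t$. Then
\[
	\Big\|\sum_n\omega_n\one_{G_n}F_{t(n)}\Big\|_p+
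	\Big\|\sum_n\omega_n\frac{\one_{G_n}}{|H_n|}\int_{L_n}F_{t(n)}\Big\|_p
	\lesssim\Lambda\Big\|\sum_t\omega_tF_t\Big\|_p.
\]
\end{lem}
\begin{proof}
Cutting each $G_n$ into at most $\Lambda$ pieces, we may assume that the sets
$G_n$ with the same $t(n)$ are disjoint. The first term is then estimated by
(R2) and (R1).

For the second term, let $2^{i(n)-1}<|H_n|\leq2^{i(n)}$ and
$O_{t,i}=\{x:2^{i-1}<|x-\zeta_t|\leq2^i\}$. Up to null sets, $G_n$ is the union of
the sets $G_n\cap O_{t(n),i(n)-a}$, $a\geq0$, and $L_n$ is the union of the sets
$L_n\cap O_{t(n),i(n)-b}$, $b\geq0$. Each of the latter is a disjoint union of
intervals of the dyadic system with origin $\zeta_{t(n)}$, with at most four of
length $2^{i(n)-b-c}$ for each $c\geq1$. Fix $a,b,c$ and at most one such
interval $Q_n$ for every $n$. It suffices to show that
\begin{equation}\label{eq:abc}
	\Big\|\sum_n\omega_n\one_{G_n\cap O_{t(n),i(n)-a}}2^{-i(n)}
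	\int_{Q_n}F_{t(n)}\Big\|_p
	\lesssim2^{-\theta(a+b+c)}\Big\|\sum_t\omega_tF_t\Big\|_p.
\end{equation}
The pair $(t,Q)=(t(n),Q_n)$ determines $i=i(n)$. By (R2) and (R1), the left hand
side is at most
\[
	\Big\|\sum_{(t,Q)}\omega_{t,Q}\one_{\{|x-\zeta_t|\leq2^{i-a}\}}
	2^{-i}\int_QF_t\Big\|_p
	\lesssim2^{-\theta(a+b+c)}\Big\|\sum_{(t,Q)}\omega_{t,Q}\one_QF_t\Big\|_p,
\]
where we used \eqref{eq:small1} and then \eqref{eq:small2}, both with the large
interval $\{|x-\zeta_t|\leq2^i\}$. For fixed $t$, distinct intervals $Q$ are
disjoint, because they have equal length or lie in different sets $O_{t,i-b}$.
So (R2) and (R1) give \eqref{eq:abc}.
\end{proof}

\begin{thm}\label{thm:1d}
Let $d=1$. For $f\in L^p_X$, $a_n\in X$ and sums over $1\leq n\leq N$,
\begin{equation}\label{eq:1d}
	\Big\|\sum_n\omega_n\chi_n\int f\varphi_n\Big\|_p\lesssim\|f\|_p,\qquad
	\Big\|\sum_na_n\varphi_n\Big\|_p\simeq\Big\|\sum_n\omega_na_n\chi_n\Big\|_p.
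\end{equation}
In particular, $(\varphi_n)$ is unconditional in $L^p_X$.
\end{thm}
\begin{proof}
\textsc{Part I:} Reduction.\\
The first estimate gives the part $\gtrsim$ of the second. Applied in
$L^{p'}_{X^*}$, it gives the part $\lesssim$ by duality, since
$\int\chi_n^2=1$. To prove the first estimate, use $\int\varphi_n=0$ to write
\[
	\int f\varphi_n=\sum_{s\in\mathbb Z}\Big(
	\int_{J_n+s}f\,(\varphi_n-\langle\varphi_n\rangle_{J_n+s})
	+(\langle f\rangle_{J_n+s}-\langle f\rangle_{J_n})\int_{J_n+s}\varphi_n\Big).
\]
Fix $s$, and put $L_n=J_n+s$ and $H_n=\conv(J_n\cup L_n)$. By (J1), it is enough
to bound each of
\begin{align*}
	\Sigma_1&=\Big\|\sum_n\omega_n\frac{\one_{\tilde J_n}}{|H_n|}
	\int_{L_n}f\pi_n\Big\|_p,\\
	\Sigma_2&=\Big\|\sum_n\omega_n\one_{\tilde J_n}\frac{|L_n|}{|H_n|}
	(\langle f\rangle_{L_n}-\langle f\rangle_{J_n})\Big\|_p
\end{align*}
by a constant times $(|s|+1)\|f\|_p$. Here $\pi_n$ is a polynomial of degree less
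than $k$ with $|\pi_n|\leq1$ on $L_n$ and $\int_{L_n}\pi_n=0$.

\medskip
\textsc{Part II:} The sum $\Sigma_1$.\\
For $j\geq0$, consider the atoms of all $\mathscr F_n$ that have length at most
$2^{-j}$. The maximal ones form a partition of $I$. Let $\mathbb E_j$ be the
associated conditional expectation and $\Delta_j=\mathbb E_{j+1}-\mathbb E_j$. If
$2^{-j-1}<|L_n|\leq2^{-j}$, let $Q=t(n)$ be the member of the $j$th partition
containing $L_n$, and let $\zeta_Q$ be its midpoint. Then $Q$ determines $j$, the
point $\zeta_Q$ is interior to $L_n$, and $L_n$ is a union of members of the
partition number $j+1$. The sets $\tilde J_n$ with $t(n)=Q$ have overlap
$\lesssim|s|+1$. For $s\neq0$ this holds because $n\in\mathcal J(\zeta_Q,|s|)$,
and for $s=0$ it follows from (J3).

The polynomial $\pi_n$ is a combination, with bounded coefficients, of the
functions $\psi_{Q,\alpha}(y)=(2^j(y-\zeta_Q))^\alpha$, $0\leq\alpha<k$. Since
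$\mathbb E_jf$ is constant on $L_n$, we have
$\int_{L_n}f\pi_n=\sum_{a\geq0}\int_{L_n}\pi_n\Delta_{j+a}f$. For fixed $a$ and
$\alpha$, we have $\int_{L_n}\psi_{Q,\alpha}\Delta_{j+a}f=\int_{L_n}F_Q$ with
\[
	F_Q=\begin{cases}
	\one_Q\psi_{Q,\alpha}\Delta_jf,&a=0,\\
	\one_Q(\psi_{Q,\alpha}-\mathbb E_{j+a}\psi_{Q,\alpha})\Delta_{j+a}f,&a\geq1.
	\end{cases}
\]
The factor in front of $\Delta_{j+a}f$ has modulus $\lesssim2^{-a}$, and the
intervals $Q$ with the same $j$ are disjoint. By (R1), (R2) and the UMD property,
$\|\sum_Q\omega_QF_Q\|_p\lesssim2^{-a}\|f\|_p$. We apply Lemma~\ref{lem:hardy} and
sum over $a$ and $\alpha$ to get the bound for $\Sigma_1$.

\medskip
\textsc{Part III:} The sum $\Sigma_2$.\\
By symmetry, let $s\geq1$. The martingale difference
$h_m=\mathbb E(f|\mathscr F_m)-\mathbb E(f|\mathscr F_{m-1})$ is supported on the
atom $V_m$ that is divided in step $m$. For a knot $t$, let $F_t^0$, $F_t^+$ and
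$F_t^-$ be the sum of all $h_m$, $m\leq N$, with $z_m=t$, $\inf V_m=t$ and
$\sup V_m=t$, respectively. Each $h_m$ occurs once in each of these three
families, so the UMD property gives
\[
	\Big\|\sum_t\omega_tF_t^*\Big\|_p\lesssim\|f\|_p,\qquad *\in\{0,+,-\}.
\]

Let $\sup J_n=t_1<\cdots<t_s=\inf L_n$ be the knots of $\mathscr F_n$ in the
interior of $H_n$. The mean of $h_m$ over an atom vanishes unless $V_m$ strictly
contains this atom. If $V_m$ contains both $J_n$ and $L_n$, then $h_m$ has the
same value on both, except for the smallest such $V_m$. That interval is divided
at a knot $t_0\in\{t_1,\ldots,t_s\}$. An interval $V_m\supset L_n$ misses $J_n$
precisely if $\inf V_m\in\{t_1,\ldots,t_s\}$, and symmetrically for
$V_m\supset J_n$. Consequently,
\[
	\langle f\rangle_{L_n}-\langle f\rangle_{J_n}
	=\langle F^0_{t_0}\rangle_{L_n}-\langle F^0_{t_0}\rangle_{J_n}
	+\sum_{\nu=1}^s\big(\langle F^+_{t_\nu}\rangle_{L_n}
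	-\langle F^-_{t_\nu}\rangle_{J_n}\big).
\]
To each of these $2s+2$ terms we apply Lemma~\ref{lem:hardy} with $\zeta_t=t$,
$G_n=\tilde J_n$ and $t(n)$ the knot appearing in that term. As
$n\in\mathcal J(t(n),s)$, we have $\Lambda\lesssim s$. The means over $L_n$,
multiplied by $|L_n|/|H_n|$, have the form required in the lemma. For the means
over $J_n$ we drop this factor by (R1). For $F^-_{t_1}$ we use the lemma with both
intervals equal to $J_n$. The functions $F^0_{t_0}$ and $F^-_{t_\nu}$,
$\nu\geq2$, are constant on $J_n$, so the estimate for the first sum in the lemma
applies to them. This yields $\Sigma_2\lesssim s^2\|f\|_p$. The additional factor
$s$ is harmless, since in Part~I the term with shift $s$ carries the weight
$q^{|s|}$.
\end{proof}

Now let $d$ be arbitrary. Write $x=(x_1,x')$ and
$\mathscr F_n'=\mathscr F_n^2\otimes\cdots\otimes\mathscr F_n^d$, and let
$B_n(x')$ be the atom of $\mathscr F_n'$ containing $x'$. Fix $N$, and let
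$\mathcal S$ be the set of steps $n\leq N$ that add a knot in the first direction.
For $n\in\mathcal S$, the symbols $\varphi_n,J_n,\chi_n$ refer to
$\mathscr F_n^1$. We denote by $A_n^1$ and $P_n^1$ the atoms and the projectors in
the first variable.

\begin{defin}
Kernels $K_n$, $n\in\mathcal S$, on $I^{d-1}\times I^{d-1}$ are
\emph{admissible} if
\[
	|K_n(x',y')|\leq
	\frac{q^{d_n(B_n(x'),B_n(y'))}}{|\conv(B_n(x')\cup B_n(y'))|}
\]
and if, on each product of two atoms of $\mathscr F_n'$, the kernel $K_n$ is a
polynomial of degree less than $k_\ell$ in each of $x_\ell,y_\ell$. For $d=1$ this
means $K_n\in[-1,1]$. We put
\[
	T_nf(x)=\varphi_n(x_1)\int_{I^d}\varphi_n(y_1)K_n(x',y')f(y)\dif y.
\]
\end{defin}

Here $q$ may be replaced by any larger number less than $1$. By
\eqref{eq:kernel}, the operators $\varepsilon_n(P_n-P_{n-1})$, $n\in\mathcal S$,
have this form up to a constant factor. For $s\in\mathbb Z^{d-1}$, let $K_{n,s}$
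be the restriction of $K_n$ to the set where $B_n(x')=B_n(y')+s$, and define
$T_{n,s}$ accordingly. When $s$ is fixed and $B$ is an atom of $\mathscr F_n'$, we
write $\hat B$ for the union of the atoms $B+v$ with $v$ between $0$ and $s$.

\begin{prop}\label{prop:Lp}
For admissible kernels, $\|\sum_{n\in\mathcal S}T_nf\|_p\lesssim\|f\|_p$. This
remains true if the dependence of $K_n$ on $x'$ is merely measurable.
\end{prop}
\begin{proof}
Fix $s$. Expanding in monomials scaled to $B$, we can write $K_n$ on
$(B+s)\times B$ as a bounded number of terms
$q^{|s|}|\hat B|^{-1}a(x')b(y')$ with $|a|,|b|\lesssim1$. By (R2), we may attach
independent signs to the pairs $(n,B)$. Applying (R1), then (R3) with the
rectangles $\hat B$, and then (R1) and (R2) again, we obtain for functions
$\eta_n$ on $I^{d-1}$ that
\[
	\Big\|\sum_n\omega_nK_{n,s}\eta_n\Big\|_p
	\lesssim q^{|s|}\Big\|\sum_{n,B}\omega_{n,B}\one_B\eta_n\Big\|_p
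	=q^{|s|}\Big\|\sum_n\omega_n\eta_n\Big\|_p.
\]
Here a kernel is identified with its integral operator. Sum over $s$ and take
$\eta_n=\int\varphi_n(y_1)f(y_1,\cdot)\dif y_1$. Fubini's theorem and
\eqref{eq:1d} give
\[
	\Big\|\sum_nT_nf\Big\|_p
	\lesssim\Big\|\sum_n\omega_n\chi_n\otimes K_n\eta_n\Big\|_p
	\lesssim\Big\|\sum_n\omega_n\chi_n\otimes\eta_n\Big\|_p\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\section{A Gundy type decomposition for arbitrary filtrations}\label{sec:gundy}
The following one-dimensional estimate takes the place of regularity of the
knots. As usual, $3V$ is the interval with the same center as $V$ and three times
its length.

\begin{lem}\label{lem:tail}
Let $d=1$, let $V\subset I$ be an interval, and let $y\in V$ not be a knot of any
$\mathscr F_n$. Then
\[
	\sum_{n:J_n\subset V}q^{-\delta_n(y)/8}\,|\varphi_n(y)|
	\int_{I\setminus3V}|\varphi_n|\lesssim1.
\]
\end{lem}
\begin{proof}
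By symmetry we only consider the part $(0,w]$ of $I\setminus3V$, where
$w=\inf V-|V|>0$. For $J_n\subset V$, put
\[
	\Theta_n=|\varphi_n(y)|\int_0^w|\varphi_n|,\qquad \delta_n=\delta_n(y),\qquad
	h_n=|\conv(J_n\cup\{y\})|\leq y-w.
\]
Fix $m\geq0$ and consider those $n$ for which $\mathscr F_n$ has exactly $m$ knots
$x_1<\cdots<x_m$ in $(w,y)$. These knots do not depend on $n$. Put $x_0=w$ and
$x_{m+1}=y$, fix $j\in\{0,\ldots,m\}$, and restrict $n$ further by
\[
	\alpha:=y-x_{j+1}<h_n\leq\beta:=y-x_j.
\]
We show that these indices contribute $\lesssim q^{m/4}$. The lemma then follows
by summing over $j$ and $m$.

By (J1), $\int_0^w|\varphi_n|\lesssim q^{\delta_n(w)}|J_n|^{1/2}$. Since
$\delta_n(w)+\delta_n\geq m$, we get
\begin{equation}\label{eq:crude}
	\Theta_n\lesssim\frac{q^{(m+\delta_n)/2}|J_n|}{|\conv(J_n\cup A_n(y))|}
	\leq q^{(m+\delta_n)/2}\frac{|J_n|}{h_n}.
\end{equation}
Moreover, \eqref{eq:packing} implies
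\begin{equation}\label{eq:scale}
	\sum_{n:h/2<h_n\leq h}q^{\delta_n/8}\frac{|J_n|}{h_n}\lesssim1,\qquad h>0.
\end{equation}
If $j=m$, then $|A_n(y)|\geq\beta$ and $J_n\subset[y-\beta,y+\beta]$. The claim
then follows from \eqref{eq:packing} and the first inequality in \eqref{eq:crude}.

Let $j<m$. By \eqref{eq:crude} and \eqref{eq:scale}, we may discard a bounded
number of dyadic ranges of $h_n$, and also the one index with $z_n\in(w,y)$.
So we assume that $4\alpha\leq h_n\leq\beta/(k+2)$ and $z_n\notin(w,y)$. By (J2),
$|z_n-y|\leq(k+1)h_n<\beta$, and therefore $z_n>y$. Put $t=x_{j+1}=y-\alpha$. The
atom with right endpoint $t$ has length at least $\beta/2$. Let $\ell_n$ be the
total length of the first $k-1$ atoms of $\mathscr F_n$ to the right of $t$, or of
all of them if there are fewer. We claim that
\begin{equation}\label{eq:screen}
	\int_0^t|\varphi_n|\lesssim|J_n|^{1/2}\min(1,\ell_{n-1}/h_n).
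\end{equation}

As $\|\varphi_n\|_1\lesssim|J_n|^{1/2}$, we may assume $\ell_{n-1}\leq h_n/4$. On
$(0,t]$, the function $\varphi_n$ is a spline with the knots of
$\mathscr F_{n-1}$. Let $v$ be the orthogonal projection of
$\operatorname{sgn}\varphi_n$ onto the space of these splines on $(0,t]$. Then
$\int_0^t|\varphi_n|=\int_0^t\varphi_nv$, and $|v|\lesssim1$ by Shadrin's theorem.
Continue the last polynomial piece of $v$ beyond $t$. This gives an element of
$S_{n-1}$ that is bounded by a constant on $(0,t+\ell_{n-1}]$, because
$\ell_{n-1}\leq\beta/2$. Delete from its B-spline expansion all terms supported
in $[t,1]$. The resulting function $\tilde v\in S_{n-1}$ equals $v$ on $(0,t]$,
vanishes beyond $t+\ell_{n-1}$, and is bounded by a constant by local stability.
Since $\varphi_n$ is orthogonal to $\tilde v$,
\[
	\int_0^t|\varphi_n|=-\int_t^{t+\ell_{n-1}}\varphi_n\tilde v
	\lesssim\ell_{n-1}\frac{|J_n|^{1/2}}{h_n}.
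\]
In the last step we used (J1) and the fact that the points of integration are
within $h_n/4$ of $y$. This proves \eqref{eq:screen}.

If $k=1$, then \eqref{eq:screen} gives $\Theta_n=0$. Let $k\geq2$, and let $\psi$
be the sum of the B-splines of $S_n$ supported in $[t,1]$. Then $\psi(t)=0$, and
the derivative formula gives $|\psi'|\leq(k-1)/\ell_n$. Thus
$\psi(y)\lesssim\alpha/\ell_n$. Every other B-spline that does not vanish at $y$
has the atom with right endpoint $t$ in its support. The coefficient estimate in
(J1) therefore yields
\[
	|\varphi_n(y)|\lesssim|J_n|^{1/2}
	\Big(\frac1\beta+\frac{\alpha}{\ell_nh_n}\Big).
\]
Multiplying by \eqref{eq:screen}, we obtain
\begin{equation}\label{eq:fine}
	\Theta_n\lesssim\frac{|J_n|}{h_n}
	\Big(\frac{h_n}{\beta}+\frac{\alpha}{h_n}+e_n\Big),
\end{equation}
where $e_n=\alpha/\ell_n$ if $\ell_n<\ell_{n-1}/2$, and $e_n=0$ otherwise. If
$e_n\neq0$, then $y<z_n\leq t+\ell_n$ and so $e_n<1$. Since $\ell_n$ is
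non-increasing, each non-zero $e_n$ is more than twice the preceding one. Hence
$\sum_ne_n^{1/2}\lesssim1$. The geometric mean of \eqref{eq:crude} and
\eqref{eq:fine} gives
\[
	q^{-\delta_n/8}\Theta_n\lesssim q^{m/4}q^{\delta_n/8}\frac{|J_n|}{h_n}
	\Big(\Big(\frac{h_n}\beta\Big)^{1/2}+\Big(\frac\alpha{h_n}\Big)^{1/2}
	+e_n^{1/2}\Big).
\]
By \eqref{eq:scale}, the sum over $\alpha<h_n\leq\beta$ is $\lesssim q^{m/4}$.
\end{proof}

We can now prove a substitute for R.~F.~Gundy's decomposition of martingales
\cite{Gun}, in any dimension.

\begin{thm}\label{thm:gundy}
Let $X$ have type $p\in(1,2]$ and let $(K_n)$ be admissible. For $f\in L^1_X(I^d)$
and $t>0$, there are a set $\Omega^*\subset I^d$ and a function
$g=\sum_{n\in\mathcal S}\varphi_n\otimes a_n$, with $a_n\in L^p_X(I^{d-1})$, such
that
\[
	|\Omega^*|\lesssim\frac{\|f\|_1}t,\quad
	\|g\|_p^p\lesssim t^{p-1}\|f\|_1,\quad
	\sum_{n\in\mathcal S}\int_{I^d\setminus\Omega^*}\|T_nf-\varphi_n\otimes a_n\|
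	\lesssim\|f\|_1.
\]
\end{thm}
\begin{proof}
Let $\mathrm d\mu=\|f\|\dif y$. Let $\Omega$ be the union, over all integers
$\sigma\geq1$, of the $\sigma$-blocks $R$ of level at most $N$ with
$\mu(R)>t\sigma^{2d+2}|R|$. Put $\Omega^*=\{M_1\one_\Omega\geq1/3\}$. By
Lemma~\ref{lem:blocks}(a), $|\Omega^*|\lesssim|\Omega|\lesssim\|f\|_1/t$. For
every $\sigma$-block $R$ of level at most $N$,
\begin{equation}\label{eq:good}
	R\not\subset\Omega\quad\Longrightarrow\quad\mu(R)\leq t\sigma^{2d+2}|R|.
\end{equation}

Fix $s\in\mathbb Z^{d-1}$ and define, for $0\leq n\leq N$ and for
$n\in\mathcal S$ respectively,
\[
	R_n(y)=A_n^1(y_1)\times\hat B_n(y'),\qquad
	R_n^*(y)=\conv(A_n^1(y_1)\cup J_n)\times\hat B_n(y').
\]
By \eqref{eq:nested}, $R_n(y)$ decreases with $n$. Let $\tau(y)$ be the first $n$
with $R_n(y)\subset\Omega$, and $\tau(y)=N+1$ if there is none. This is a stopping
time. For $n\in\mathcal S$, divide $I^d$ into the $\mathscr F_n$-measurable sets
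\[
	Y_n^1=\{\tau>n\},\quad Y_n^2=\{\tau\leq n,\ R_n^*\not\subset\Omega\},\quad
	Y_n^3=\{R_n^*\subset\Omega\}.
\]
All these objects depend on $s$. We put
\[
	g_s^i=\sum_{n\in\mathcal S}T_{n,s}(\one_{Y_n^i}f),\qquad
	g=\sum_s(g_s^1+g_s^2).
\]
Then $g$ has the required form, and
$T_nf-\varphi_n\otimes a_n=\sum_sT_{n,s}(\one_{Y_n^3}f)$. Below, $c$ denotes
exponents that depend only on $d$.

\medskip
\textsc{Part I:} The function $g_s^1$.\\
Put $\sigma=|s|+1$. Let $h\in L^{p'}_{X^*}$ have norm $1$, and let
$\eta_n=\int\varphi_n(x_1)h(x_1,\cdot)\dif x_1$. For an atom $B$ of
$\mathscr F_n'$, the function
\[
	\pi_{n,B}(y')=\int_{B+s}K_n(w,y')\eta_n(w)\dif w,\qquad y'\in B,
\]
is a polynomial. The pairing of $g_s^1$ with $h$ equals the pairing of $f$ with
\[
	Z(y)=\sum_{n\in\mathcal S,\ n<\tau(y)}\varphi_n(y_1)\pi_{n,B_n(y')}(y').
\]

Let $v$ lie between $0$ and $s$. Given $x'$, put $B=B_n(x')-v$, let
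$b_2,\ldots,b_d$ be the side lengths of $B$, and let $\xi$ be the point of
$\overline B$ closest to $x'$. Define coefficients $\gamma_{n,v,\alpha}(x')$ by
\begin{equation}\label{eq:taylor}
	\pi_{n,B}(y')=\sum_\alpha\gamma_{n,v,\alpha}(x')
	\prod_{\ell=2}^d\Big(\frac{y_\ell-\xi_\ell}{b_\ell}\Big)^{\alpha_\ell},
\end{equation}
where $0\leq\alpha_\ell<k_\ell$. They are zero if $B$ or $B+s$ does not exist. We
have $\gamma_{n,v,\alpha}(x')=\int_{B+s}K_n'(x',w)\eta_n(w)\dif w$ with a kernel
$K_n'$ that is a polynomial in $w$ and satisfies
$|K_n'|\lesssim q^{|s|}/|\hat B|$. The atoms $B_n(x')$ and $B+s$ lie in $\hat B$
and have distance at most $|s|$. So Proposition~\ref{prop:Lp} applies in
$L^{p'}_{X^*}$ to a constant multiple of $q^{-|s|/2}K_n'$, with $q^{1/2}$ in place
of $q$. For
\[
	G_{v,\alpha}=\sum_{n\in\mathcal S}\varphi_n\otimes\gamma_{n,v,\alpha},\qquad
	\Phi=\sum_{v,\alpha}M_1G_{v,\alpha},
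\]
we obtain $\|\Phi\|_{p'}\lesssim\sigma^cq^{|s|/2}$. We claim that, if
$\tau(y)\geq1$,
\begin{equation}\label{eq:cotlar}
	\|Z(y)\|\leq C\Phi(x)\qquad\text{for all }x\in R_{\tau(y)-1}(y).
\end{equation}

Fix such $x$ and $y$. For $n<\tau(y)$ we have $x\in R_n(y)$, so
$B_n(x')=B_n(y')+v(n)$ with $v(n)$ between $0$ and $s$. The number $|v_\ell(n)|$
counts the knots that separate $x_\ell$ from $y_\ell$. Hence each value $v$ is
taken on an interval of indices $n$, during which no separating knot is added.
Apply \eqref{eq:taylor} on such an interval. The point $\xi$ does not depend on
$n$ there: $\xi_\ell=x_\ell$ if $v_\ell=0$, and otherwise $\xi_\ell$ is the
separating knot closest to $y_\ell$. The side lengths $b_\ell$ are
non-increasing. So the product in \eqref{eq:taylor} is monotone in $n$ and has
modulus at most $1$. Summation by parts bounds the contribution of $v$ and
$\alpha$ to $Z(y)$ by a constant times
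\[
	\max_{m<\tau(y)}\Big\|\sum_{n\in\mathcal S,\ n\leq m}
	\varphi_n(y_1)\gamma_{n,v,\alpha}(x')\Big\|
	=\max_{m<\tau(y)}\|P_m^1G_{v,\alpha}(y_1,x')\|.
\]
Since $x_1\in A_m^1(y_1)$ for these $m$, \eqref{eq:PM} gives \eqref{eq:cotlar}.

By \eqref{eq:cotlar}, for each $a>0$ the set $\{\|Z\|>Ca\}$ is covered by
$\sigma$-blocks that lie in $\{\Phi>a\}$ and are not contained in $\Omega$.
Lemma~\ref{lem:blocks}(b) and \eqref{eq:good} give
$\mu(\{\|Z\|>Ca\})\leq\sigma^ct|\{\Phi>a\}|$. Thus
$\int\|Z\|^{p'}\dif\mu\lesssim\sigma^ct\|\Phi\|_{p'}^{p'}$. By H\"older's
inequality with respect to $\mu$,
\begin{equation}\label{eq:g1}
	\|g_s^1\|_p\lesssim\sigma^cq^{|s|/2}\,t^{1/p'}\|f\|_1^{1/p}.
\end{equation}

\medskip
\textsc{Part II:} The function $g_s^2$.\\
Write $g_s^2=\sum_{\nu\in\mathbb Z}g^2_{s,\nu}$, where in $g^2_{s,\nu}$ the set
$Y_n^2$ is restricted to $y_1\in J_n+\nu$. Fix $\nu$ and put
$\sigma=|s|+|\nu|+1$. Consider the pairs $(n,B)$, with $n\in\mathcal S$ and $B$ an
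atom of $\mathscr F_n'$, such that $B+s$ exists and
$E_{n,B}:=(J_n+\nu)\times B\subset Y_n^2$. On $E_{n,B}$, the rectangle $R_n^*(y)$
is a fixed $\sigma$-block $R^*_{n,B}\not\subset\Omega$. By \eqref{eq:good},
\[
	m_{n,B}:=\mu(E_{n,B})/|R^*_{n,B}|\leq t\sigma^{2d+2}.
\]
By (J1), the coefficient of $\varphi_n$ in $g^2_{s,\nu}$ has norm
$\lesssim q^{|s|+|\nu|}|J_n|^{1/2}m_{n,B}$ on $B+s$. So \eqref{eq:1d} and the type
$p$ of $X$ give
\begin{equation}\label{eq:type}
	\|g^2_{s,\nu}\|_p^p\lesssim q^{p(|s|+|\nu|)}
	\sum_{(n,B)}m_{n,B}^p|J_n||B+s|.
\end{equation}

The set $\{\tau\leq N\}$ is the disjoint union of the stopping atoms, that is, of
the atoms $D=V\times B_0$ of $\mathscr F_j$ contained in $\{\tau=j\}$,
$j\leq N$. Each $E_{n,B}$ lies in one of them, with $j\leq n$. Fix $D$ and
consider only the pairs with $E_{n,B}\subset D$. For these, $J_n\not\subset V$,
since otherwise $R^*_{n,B}\subset V\times\hat B_0\subset\Omega$. Thus $J_n$ is
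disjoint from $V$, while $J_n+\nu\subset V$. It follows that
$n\in\mathcal J(z,|\nu|)$ for an endpoint $z$ of $V$. By Lemma~\ref{lem:sparse},
the sets $\tilde J_n\times(B+s)\subset R^*_{n,B}$ have overlap $\lesssim\sigma$.
Applying Lemma~\ref{lem:blocks}(a) to the restriction of $\mu$ to $D$, we get
\[
	\sum_{m_{n,B}>a}|J_n||B+s|\lesssim\sigma\Big|\bigcup_{m_{n,B}>a}R^*_{n,B}\Big|
	\leq\sigma^{2d+1}\frac{\mu(D)}a,\qquad a>0.
\]
Multiply by $pa^{p-1}$, integrate over $0<a<t\sigma^{2d+2}$, and sum over $D$.
Then \eqref{eq:type} becomes
\[
	\|g^2_{s,\nu}\|_p\lesssim\sigma^cq^{|s|+|\nu|}\,t^{1/p'}\|f\|_1^{1/p}.
\]
Summing this over $\nu$ and $s$, and \eqref{eq:g1} over $s$, we obtain the bound
for $g$.

\medskip
\textsc{Part III:} The remainder.\\
Fix $s$, $\nu$ and a point $y$ such that $y_1$ is not a knot. Consider the
$n\in\mathcal S$ with $y\in Y_n^3$ and $y_1\in J_n+\nu$. Let $j$ be the first of
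them and write $R_j^*(y)=V\times\hat B_j(y')$. By \eqref{eq:nested}, all these $n$
satisfy $J_n\subset V$, and $K_{n,s}(\cdot,y')$ vanishes outside $\hat B_j(y')$.
As $R_j^*(y)\subset\Omega$, the set $(3V\cap I)\times\hat B_j(y')$ lies in
$\Omega^*$. Since also $\int|K_{n,s}(x',y')|\dif x'\leq q^{|s|}$,
Lemma~\ref{lem:tail} gives
\begin{multline*}
	\sum_n\int_{I^d\setminus\Omega^*}
	|\varphi_n(x_1)\varphi_n(y_1)K_{n,s}(x',y')|\dif x\\
	\leq q^{|s|}\sum_n|\varphi_n(y_1)|\int_{I\setminus3V}|\varphi_n|
	\lesssim q^{|s|+|\nu|/8}.
\end{multline*}
Summation over $\nu$ and $s$ and integration with respect to $\mathrm d\mu(y)$
prove the last assertion of the theorem.
\end{proof}

\section{The jump inequality and the convergence theorem}\label{sec:jumps}
For martingales, jumps are counted by sampling at suitable stopping times
\cite{PX,Bou}. Sampling does not preserve martingale spline sequences, but the
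resulting errors are controlled by Lemma~\ref{lem:sparse}. In this section $X$
has cotype $\varrho\in[2,\infty)$. We use the Fefferman-Stein inequality
\cite{FS}, which states that $M$ is bounded on $L^p(\ell^a)$ for $1<p,a<\infty$.

\begin{prop}\label{prop:jump}
Let $d=1$, $1<p<\infty$ and $f=\sum_{n=1}^Na_n\varphi_n$ with $a_n\in X$. Then
\[
	\big\|\lambda\,\mathcal N_\lambda\big((P_nf)_{n\geq0}\big)^{1/\varrho}\big\|_p
	\lesssim\|f\|_p,\qquad\lambda>0.
\]
\end{prop}
\begin{proof}
Let $\tau_0=0$, and let $\tau_{j+1}(x)$ be the first $n$ with $\tau_j(x)<n\leq N$
and
\[
	\sup_{A_n(x)}\|P_nf-P_{\tau_j(x)}f\|>\lambda/2,
\]
or $\infty$ if there is none. These are stopping times. If
$\|P_nf(x)-P_mf(x)\|>\lambda$ and $m<n$, then $(m,n]$ contains some $\tau_j(x)$.

A \emph{cell} is a pair $e=(j,V)$, where $V$ is an atom of some $\mathscr F_m$
contained in $\{\tau_j=m\}$. For each $n\in\{1,\ldots,N\}$, the sets
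$E_{e,n}=V\cap\{\tau_j<n\leq\tau_{j+1}\}$ belong to $\mathscr F_{n-1}$ and form a
partition of $I$. Put $G_e=\sum_n\one_{E_{e,n}}a_n\varphi_n$. If $x\in V$ and
$\tau_{j+1}(x)=n<\infty$, then $G_e$ is a polynomial on $A_n(x)$ whose supremum
norm there exceeds $\lambda/2$. Hence $MG_e(x)\gtrsim\lambda$. It follows that
$\lambda^\varrho\mathcal N_\lambda\lesssim\sum_e(MG_e)^\varrho$, and it suffices
to bound the family $(\|G_e\|)_e$ in $L^p(\ell^\varrho)$.

Let $e(n)$ be the cell with $J_n\subset E_{e(n),n}$, and put
$F_e=\sum_{n:e(n)=e}a_n\varphi_n$. For $s\neq0$, let $\mathcal J_{e,s}$ be the set
of all $n$ with $e(n)\neq e$ and $J_n+s\subset E_{e,n}$. For fixed $x$ and $e$,
the indices $n$ with $x\in E_{e,n}$ form an interval. So \eqref{eq:PM} gives
\begin{equation}\label{eq:Ge}
	\|G_e\|\lesssim MF_e+\sum_{s\neq0}\ \sum_{n\in\mathcal J_{e,s}}
	\one_{J_n+s}\|a_n\varphi_n\|.
\end{equation}
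By the cotype of $X$ and Theorem~\ref{thm:1d},
\begin{equation}\label{eq:cotype}
	\Big\|\Big(\sum_e\|F_e\|^\varrho\Big)^{1/\varrho}\Big\|_p+
	\Big\|\Big(\sum_n\|a_n\chi_n\|^\varrho\Big)^{1/\varrho}\Big\|_p\lesssim\|f\|_p.
\end{equation}
This takes care of the first term in \eqref{eq:Ge}.

Now fix $s\neq0$, and let $e=(j,V)$ and $n\in\mathcal J_{e,s}$. One possibility is
that $J_n$ is disjoint from $V$, whereas $J_n+s\subset V$. The other is that
$J_n\subset V'$ for a cell $(j+1,V')$ with $\tau_{j+1}<n$ on $V'$, whereas $J_n+s$
is disjoint from $V'$. Thus $n\in\mathcal J(z,|s|)$, where $z$ is an endpoint of
$V$ or of $V'$, respectively. The intervals $V'$ are disjoint, so
Lemma~\ref{lem:sparse} gives
$\sum_{n\in\mathcal J_{e,s}}\one_{\tilde J_n}\lesssim|s|$. Also, each $n$ belongs
to $\mathcal J_{e,s}$ for at most one $e$. For functions $h_e\geq0$, (J1) and
H\"older's inequality therefore yield
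\begin{align*}
	\sum_e\sum_{n\in\mathcal J_{e,s}}&\int_{J_n+s}\|a_n\varphi_n\|h_e
	\lesssim q^{|s|}\int\sum_e\sum_{n\in\mathcal J_{e,s}}\|a_n\chi_n\|Mh_e\\
	&\lesssim|s|q^{|s|}\int\Big(\sum_n\|a_n\chi_n\|^\varrho\Big)^{1/\varrho}
	\Big(\sum_e(Mh_e)^{\varrho'}\Big)^{1/\varrho'}.
\end{align*}
If $(h_e)$ has norm $1$ in $L^{p'}(\ell^{\varrho'})$, this is
$\lesssim|s|q^{|s|}\|f\|_p$ by \eqref{eq:cotype}. Duality and summation over $s$
complete the proof.
\end{proof}

\begin{thm}\label{thm:admissible}
Let $d$ be arbitrary, let $(K_n)$ be admissible, and put
$u_n=\sum_{m\in\mathcal S,\,m\leq n}T_mf$. Then each of the three functions $W$ in
Theorem~\ref{thm:main} satisfies
\[
	|\{W>t\}|\lesssim\|f\|_1/t,\qquad\|W\|_p\lesssim\|f\|_p\quad(1<p<\infty).
\]
\end{thm}
\begin{proof}
First let $W=\lambda\mathcal N_\lambda(u)^{1/\varrho}$. As $u_n=P_n^1u_N$, the
$L^p$-estimate follows from Proposition~\ref{prop:jump}, applied for each fixed
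$x'$, and Proposition~\ref{prop:Lp}.

For the weak type estimate, choose $p\in(1,2]$ such that $X$ has type $p$, and
apply Theorem~\ref{thm:gundy} at the level $t$. Write $u_n=P_n^1g+b_n$. For
arbitrary sequences $a$ and $b$,
\begin{equation}\label{eq:subadd}
	\mathcal N_\lambda(a+b)\leq\mathcal N_{\lambda/2}(a)+\mathcal N_{\lambda/2}(b),
	\qquad
	\lambda\,\mathcal N_\lambda(b)^{1/\varrho}\leq\sum_n\|b_n-b_{n-1}\|.
\end{equation}
Chebyshev's inequality and Proposition~\ref{prop:jump} thus give
\[
	|\{W>t\}|\lesssim|\Omega^*|+\frac{\|g\|_p^p}{t^p}
	+\frac1t\sum_n\int_{I^d\setminus\Omega^*}\|b_n-b_{n-1}\|
	\lesssim\frac{\|f\|_1}t.
\]

The passage to the variation is standard (cf.\ \cite{MSZ}). Fix
$\kappa\in(\varrho,r)$. At a point where $\mathcal N_t(u)=0$ and
$\mathcal N_{2^{-j}t}(u)\leq2^{j\kappa}$ for all $j\geq1$, we have
$V_r(u)^r\leq\sum_{j\geq1}(2^{1-j}t)^r2^{j\kappa}\lesssim t^r$. By the jump
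estimates, for each $1\leq p<\infty$ the set of the remaining points has measure
\[
	\lesssim t^{-p}\|f\|_p^p\sum_{j\geq0}2^{-jp(\kappa/\varrho-1)}
	\lesssim t^{-p}\|f\|_p^p.
\]
So the sublinear operator $f\mapsto V_r(u)$ is of weak type $(p,p)$ for all
$1\leq p<\infty$, and Marcinkiewicz interpolation gives the strong type for
$p>1$. Finally, $\sup_n\|u_n\|\leq V_r(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotone convergence, it suffices to consider $u_0,\ldots,u_L$ for a fixed $L$.
With $f=g_L$ we have $g_n=P_nf$ for $1\leq n\leq L$. Embed
$\mathscr F_1,\ldots,\mathscr F_L$ into a standard filtration, whose projectors we
now call $P_n$, $n\geq0$. Up to repetitions, $u_1,\ldots,u_L$ is then a
subsequence of
\[
	\varepsilon_1P_0f+\sum_{m=1}^n\varepsilon_m'(P_m-P_{m-1})f,\qquad0\leq n\leq N,
\]
for some $N$ and some $\varepsilon_m'\in[-1,1]$. The first term accounts for a
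single increment, and $\|P_0f\|_\infty\lesssim\|f\|_1$. Split the sum into $d$
parts according to the direction of step $m$. After a permutation of the
coordinates, Theorem~\ref{thm:admissible} applies to each part. The triangle
inequality and \eqref{eq:subadd} now give \eqref{eq:main}.
\end{proof}

Admissible kernels also cover sign changes within one difference
$P_n-P_{n-1}$.

\begin{cor}\label{cor:system}
Let $(f_\ell)$ be an orthonormal tensor spline system as constructed in
\cite[Section~3]{PasMulti}, with no regularity assumption on the filtration. Let
$X$ be a UMD space, $a_\ell\in X$ and $\varepsilon_\ell\in[-1,1]$. Then both
estimates in \eqref{eq:main} hold with
\[
	g_n=\sum_{\ell\leq n}a_\ell f_\ell,\qquad
	W=\sup_n\Big\|\sum_{\ell\leq n}\varepsilon_\ell a_\ell f_\ell\Big\|.
\]
\end{cor}
\begin{proof}
It suffices to treat the expansion of a finite sum $f$. The system starts with a
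basis of the polynomials $S_0$, whose contribution is $\lesssim\|f\|_1$. By
\cite[Sections 2 and 3]{PasMulti}, the functions belonging to a step $n$ in the
first direction are $\varphi_n\otimes D_m$, where the $D_m$ are tensor splines for
$\mathscr F_n'$ with
\[
	|D_m(x')|\lesssim
	\frac{q^{d_n(Q_m,B_n(x'))}|Q_m|^{1/2}}{|\conv(Q_m\cup B_n(x'))|}.
\]
Here the $Q_m$ are atoms of $\mathscr F_n'$, each occurring a bounded number of
times. For any three intervals $Q,B,B'$,
\[
	|Q|\,|\conv(B\cup B')|\leq2\,|\conv(Q\cup B)|\,|\conv(Q\cup B')|.
\]
Using this in each coordinate, we see that $\sum_m\varepsilon_mD_m(x')D_m(y')$ is
a constant multiple of an admissible kernel, with $q^{1/2}$ in place of $q$. So
Theorem~\ref{thm:admissible}, applied in each direction, controls the partial
sums that consist of complete steps.

The same computation in all $d$ variables bounds the kernel of any part of a
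single step by the right hand side of \eqref{eq:kernel}, again with $q^{1/2}$.
The maximal operator of these majorants is bounded on $L^\infty$ and is of weak
type $(1,1)$ by \cite[Proposition~3.1]{PasTensor}. This controls the remaining
partial sums.
\end{proof}

\section{The characterization of UMD spaces}\label{sec:char}
The converse combines Burkholder's construction of divergent transforms
\cite{Bur81} with a gliding hump argument; compare \cite{KN}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Theorem~\ref{thm:main}, (a) implies (b) and (c). Assume that $X$ is not UMD.
Then the weak type $(1,1)$ estimate for maximal transforms by signs already fails
for finite Paley-Walsh martingales, whose differences have the form
$h_j=\phi_j(\omega_1,\ldots,\omega_{j-1})\omega_j$ (see \cite{Bur81} and
\cite[Sections 3.5 and 4.2]{HNVW}). So for each $i$ there are such a martingale
and a transform of it with the following property: the maximal function of the
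transform exceeds $1$ with some probability $\pi>0$, and the martingale has
$L^1$-norm at most $2^{-i}\pi$.

Run finitely many independent copies one after another, and multiply each by the
indicator of the event that no earlier transformed copy has exceeded $1$. The
result is a Paley-Walsh martingale of $L^1$-norm at most
$2^{-i}\pi\sum_{l\geq0}(1-\pi)^l=2^{-i}$. If we use enough copies, its transform
oscillates by more than $1$ with probability at least $1/2$. Concatenate
independent versions of these martingales for $i=1,2,\ldots$. By the
Borel-Cantelli lemma, we obtain Paley-Walsh differences $h_j$ and signs
$\sigma_j$ such that $\sum_jh_j$ converges in $L^1_X$ and $\sum_j\sigma_jh_j$
diverges almost surely.

We realize $\omega_1,\omega_2,\ldots$ on $I^d$ as Rademacher functions of $x_1$ of
increasing frequencies, and choose indices $1=n_0<n_1<\cdots$ at the same time.
Since $P_{n_{j-1}}$ has finite rank, a sufficiently high frequency of $\omega_j$
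ensures $\|P_{n_{j-1}}h_j\|_1\leq2^{-j}$. By Shadrin's theorem and the density of
the knots, $P_nh\to h$ for every $h\in L^1_X$. So we can next choose $n_j$ with
$\|P_{n_j}h_j-h_j\|_1\leq2^{-j}$. The functions $e_j=(P_{n_j}-P_{n_{j-1}})h_j$
satisfy $\sum_j\|e_j-h_j\|_1<\infty$. Hence $f=\sum_je_j$ belongs to $L^1_X$, and
$\sum_j\sigma_je_j$ diverges almost everywhere.

Take $g_n=P_nf$, $\varepsilon_1=1$ and $\varepsilon_n=\sigma_j$ for
$n_{j-1}<n\leq n_j$. Since $g_{n_j}-g_{n_{j-1}}=e_j$, this transform diverges
almost everywhere, and (c) fails. If (b) were true, we could apply it to
$f-P_mf$ and let $m\to\infty$. This would show that the same transform is a Cauchy
sequence almost everywhere. So (b) fails as well.
\end{proof}

\end{document}
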